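\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}

\begin{document}

\title{Individual Secrecy with Receiver Side Information:\\ A Short Proof without Marton's Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the general individual secrecy rate region of Chen, Koyluoglu and Sezgin for the broadcast channel with receiver side information. The existing proofs use four families of codewords, mutual covering, and Fourier--Motzkin elimination of nine or more auxiliary rates. We show that a two-layer superposition code is enough, provided that it is applied to blocks of channel uses. Each private auxiliary sequence is replaced by its Slepian--Wolf bin index, with the {\em eavesdropper} in the role of the decoder. The two indices are then almost invisible to the eavesdropper, while each of them retains the full advantage of its receiver. The proof is self-contained and covers the whole region, including the cases of equality in its constraints. The known capacity regions for a {\em strong}, a {\em weak} and a {\em deterministic} eavesdropper are recovered together.
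\end{abstract}

\section{Introduction}

\subsection{Background}

A message can be hidden from an eavesdropper by a shared key, as in Shannon's analysis of the one-time pad \cite{Shannon}, or by channel noise, as in the wiretap codes of Wyner \cite{Wyner} and of Csisz\'ar and K\"orner \cite{CK}. Both resources are present in the broadcast channel with receiver side information (BC-RSI). Here each of two receivers already knows the message meant for the other. Under {\em individual secrecy}, each message has to be hidden on its own, so one message may act as a key for the other.

Chen, Koyluoglu and Sezgin \cite{CKS} developed a sequence of coding schemes for this model. Their most general result is the rate region of \cite[Theorem 11]{CKS}, obtained with Marton's coding \cite{Marton}. It contains their other individual secrecy regions for discrete channels, and hence the direct part of each of their discrete capacity theorems. This is the theorem that we reprove.

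\subsection{Contributions}

The result of \cite{CKS} is restated as Theorem~\ref{thm:main} below. Its proof has two steps.
\begin{itemize}
\item A superposition code with two auxiliary variables $(U,V)$ is analyzed in Proposition~\ref{prop:super}. Its rates are chosen explicitly, so there is nothing to eliminate.
\item The private auxiliary variables $V_1,V_2$ of the theorem are absorbed into $V$, by taking
\[
V=(V_0^n,\ \text{bin index of }V_1^n,\ \text{bin index of }V_2^n).
\]
Three short entropy estimates (Lemma~\ref{lem:key}) show that this choice gives the full region.
\end{itemize}
The second step is the contribution of this paper. It removes the two private codebooks, the search for a jointly typical pair, and the equivocation analysis of that pair. The only coding lemmas needed are the packing lemma and the Slepian--Wolf theorem for a single source. Both are proved in the appendices.

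\subsection{Related Work}

The proof in \cite[Appendices F and G]{CKS} follows the approach of Chia and El~Gamal \cite{CE}, where constraint \eqref{eq:c1} below already appears. It cuts each message into four parts, invokes the mutual covering lemma \cite{EV}, applies the equivocation bound \cite[Lemma 1]{CE} three times, and eliminates eleven rates. The closest work to ours, and the simplest earlier treatment known to us, is that of Tan, Ong and Asadi \cite{TOA}. They remove one part of each message and one randomization index. Their scheme keeps the four families of codewords and the Marton step, builds on the analysis in \cite{CKS}, and ends with an elimination of nine rates and a convex hull argument. Mansour, Schaefer and Boche \cite{MSB} studied an extension of the model with common messages.

Several ideas used here are borrowed. Proposition~\ref{prop:super} is \cite[Theorem 7]{CKS} with an allowance for leakage. Its message split comes from \cite[Proposition 5]{CKS}, its code resembles the one for the wiretap channel with a shared key \cite{KL}, and its leakage estimate is the classical one \cite{Wyner,CK}. Letting $V_i$ merely assist receiver $i$, with no message of its own, is the idea of indirect decoding as used in \cite{CE}. That a bin index of suitable rate is nearly independent of a correlated observation is familiar from secret key agreement \cite{AC}. Building a channel encoder by inverting a binning map appears in the work of Renes and Renner \cite{RR} and of Yassaee, Aref and Gohari \cite{YAG}. The latter authors obtain Marton-type secrecy regions without a covering lemma, by comparing two protocols in total variation and then removing shared randomness. Here binning serves only to define an auxiliary variable, and no distribution has to be approximated.

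\section{System model}

The channel $p(y_1,y_2,z|x)$ is memoryless. All alphabets are finite, logarithms are binary, $[a]^+=\max\{a,0\}$, and $\{i,j\}=\{1,2\}$ throughout. The messages $M_1,M_2$ are independent and uniform. A code of length $N$ maps them to $X^N$, using private randomness as the schemes of \cite{CKS} do. Receiver $i$ estimates $M_i$ from $(Y_i^N,M_j)$, with average error probability $P_{e,i}$. The eavesdropper knows the code and observes $Z^N$.

We call $(R_1,R_2)$ {\em achievable with leakage $\lambda$} if, for every $\epsilon>0$ and all large $N$, some code satisfies
\begin{equation}\label{eq:def}
\Big|\frac1N H(M_i)-R_i\Big|\le\epsilon,\qquad P_{e,i}\le\epsilon,\qquad \frac1N I(M_i;Z^N)\le\lambda+\epsilon,\qquad i=1,2.
\end{equation}
For $\lambda=0$ the pair is simply {\em achievable}. The definition in \cite{CKS} displays only the lower bound on $H(M_i)$. The two-sided form asks more of a code, and it is the form used in the converses there.

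Two facts follow directly from \eqref{eq:def}.
\begin{itemize}
\item {\em Closure.} The set of achievable triples $(R_1,R_2,\lambda)$ is closed.
\item {\em Blocking.} Regard $n$ channel uses as one use of the {\em $n$-fold channel}. If $(nR_1,nR_2)$ is achievable there with leakage $n\lambda$, then $(R_1,R_2)$ is achievable on the original channel with leakage $\lambda$. (Fill the at most $n-1$ leftover uses with a fixed symbol.)
\end{itemize}

\section{An illustrative example}

Let $X=(X_0,X_1,X_2)$ consist of three independent fair bits, and let $Z=X_0$ and $Y_i=(X_0,X_i)$. Suppose that $V_i=(X_0,X_i)$ is the auxiliary variable assigned to receiver $i$. Its advantage over the eavesdropper is $I(V_i;Y_i)-I(V_i;Z)=1$ bit. Coding directly with $V_1,V_2$ is awkward. They share a bit, so their codewords have to be matched. They also reveal $Z$, so their codewords have to be randomized.

Ask instead for the shortest description of $V_i$ to someone who knows $Z$. It is $T_i=X_i$. The pair $(T_1,T_2)$ is independent of $Z$, and it still conveys one bit to each receiver. We may therefore treat $(T_1,T_2)$ as a single input and draw $X$ from its conditional law. Both difficulties disappear. For a general channel such descriptions need not exist on one letter, but Slepian--Wolf coding supplies them approximately on long blocks.

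\section{Discrete Memoryless BC-RSI}

We use two textbook lemmas \cite{EK,SW}, whose proofs are in Appendices~\ref{app:packing} and~\ref{app:sw}.

\begin{lemma}[Packing]\label{lem:packing}
Fix a Markov chain $U\to V\to Y$ and $\theta\in(0,1)$. Draw independent codewords $u^N(a)$, $a\in\Ac$, from $\prod p(u)$. For each $a$, draw conditionally independent codewords $v^N(a,d)$, $d\in\Dc$, from $\prod p(v|u)$. Send one $v^N(a,d)$ through $\prod p(y|v)$. With error probability tending to zero on average over the codebook,
\begin{enumerate}
\item $d$ can be decoded from $(Y^N,a)$ if $\log|\Dc|\le\theta N I(V;Y|U)$;
\item $(a,d)$ can be decoded from $Y^N$ if, in addition, $\log(|\Ac||\Dc|)\le\theta N I(V;Y)$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Slepian--Wolf]\label{lem:sw}
Let $(G^n,W^n)$ be $n$ i.i.d.\ copies of $(G,W)$, and let $\delta>0$. For all large $n$ there is a function $T$ of $G^n$ with
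\[
H(T)\le n(H(G|W)+\delta),\qquad H(G^n|T,W^n)\le n\delta .
\]
\end{lemma}

\subsection{Superposition coding}

In the next statement, $t$ is the rate of the bits that are used to confuse the eavesdropper.

\begin{proposition}\label{prop:super}
Fix $p(u)p(v|u)p(x|v)$ and $0\le t\le I(V;Z|U)$. Every non-negative pair $(R_1,R_2)$ with
\begin{equation}\label{eq:super}
R_i\le I(V;Y_i),\qquad t+[R_i-R_j]^+\le I(V;Y_i|U),\qquad i=1,2,
\end{equation}
is achievable with leakage $I(V;Z|U)-t$.
\end{proposition}

\begin{IEEEproof}
By symmetry, assume $R_1\ge R_2$. Fix $\theta\in(0,1)$.

{\em Rate splitting:} Write $M_1=(K,S)$. The strings $K$ and $M_2$ have $\lfloor\theta NR_2\rfloor$ bits each, and $S$ has $\lfloor\theta N(R_1-R_2)\rfloor$ bits. Form $K\oplus M_2$. If it is shorter than $\lfloor\theta Nt\rfloor$ bits, extend it to that length with fresh random bits. Call the result $(A,B)$, where $B$ has $\lfloor\theta Nt\rfloor$ bits and $A$ may be empty. Then $A,B,S$ are independent and uniform, and $(A,B)$ has at most $\theta N\max\{R_2,t\}$ bits.

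{\em Codebook generation and encoding:} Draw a codebook $\Cc=\{u^N(a),v^N(a,b,s)\}$ as in Lemma~\ref{lem:packing}, with $d=(b,s)$. The input $X^N$ is obtained by passing $v^N(A,B,S)$ through $\prod p(x|v)$.

{\em Decoding:} Since $I(V;Y_i|U)\le I(V;Y_i)$, the conditions \eqref{eq:super} give
\begin{align*}
t+R_1-R_2&\le I(V;Y_1|U), & \max\{R_2,t\}+R_1-R_2&\le I(V;Y_1),\\
t&\le I(V;Y_2|U), & \max\{R_2,t\}&\le I(V;Y_2).
\end{align*}
By the first line and Lemma~\ref{lem:packing}, receiver 1 decodes $(A,B,S)$. Receiver 2 knows $S$, so by the second line it decodes $(A,B)$. Each receiver now has $K\oplus M_2$ and removes the summand that it knows.

{\em Individual secrecy:} Each of $M_2$ and $K$, taken alone, is independent of $(A,B,S)$, and hence of $(A,B,S,\Cc,Z^N)$. Thus $M_2$ leaks nothing, whatever the codebook, and
\begin{align*}
I(M_1;Z^N|\Cc)=I(S;Z^N|\Cc)
&\stackrel{(a)}{\le} I(S;Z^N|A,\Cc)\\
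&= I(B,S;Z^N|A,\Cc)-H(B)+H(B|A,S,Z^N,\Cc)\\
&\stackrel{(b)}{\le} NI(V;Z|U)-H(B)+H(B|A,S,Z^N,\Cc)\\
&\stackrel{(c)}{\le} N\lambda+o(N),\qquad \lambda=I(V;Z|U)-\theta t .
\end{align*}
Here $(a)$ holds because $S$ is independent of $(A,\Cc)$. For $(b)$, the transmitted codewords and $Z^N$ are i.i.d.\ $p(u,v,z)$ on average over $\Cc$, so $H(Z^N|A,\Cc)\le NH(Z|U)$ and $H(Z^N|A,B,S,\Cc)=NH(Z|U,V)$. For $(c)$, since $t\le I(V;Z|U)$, part 1 of Lemma~\ref{lem:packing} recovers $B$ from $(A,S,Z^N,\Cc)$, and Fano's inequality applies.

{\em Choice of a codebook:} By Markov's inequality, the leakage rate of $\Cc$ exceeds $\lambda+\epsilon$ with probability at most $\lambda/(\lambda+\epsilon)+o(1)$, and $P_{e,1}+P_{e,2}$ exceeds $\epsilon$ with probability $o(1)$. For large $N$ some codebook avoids both events. So $(\theta R_1,\theta R_2)$ is achievable with leakage $\lambda$. Let $\theta\to1$.
\end{IEEEproof}

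\subsection{The general rate region}

\begin{theorem}[{\cite[Theorem 11]{CKS}}]\label{thm:main}
Let $p(u)p(v_0|u)p(v_1,v_2,x|v_0)$ satisfy
\begin{align}
I(V_1;V_2|V_0)&\le I(V_1;Z|V_0)+I(V_2;Z|V_0)-I(V_1,V_2;Z|V_0),\label{eq:c1}\\
I(V_0,V_i;Z|U)&\le I(V_0,V_i;Y_i|U),\qquad i=1,2.\label{eq:c2}
\end{align}
Then every non-negative pair $(R_1,R_2)$ with
\begin{equation}\label{eq:region}
R_i\le I(V_0,V_i;Y_i|U)-I(V_0,V_i;Z|U)+\min\{R_j,\ I(U;Y_i)+I(V_0;Z|U)\},\qquad i=1,2,
\end{equation}
is achievable.
\end{theorem}

The statement in \cite{CKS} also assumes that $X$ is generated from $(V_1,V_2)$ alone and that $I(V_i;Y_i|V_0)\ge I(V_i;Z|V_0)$. We need neither assumption.

We first rewrite the hypotheses. Expanding $I(V_2;V_1,Z|V_0)$ in both orders shows that the right side of \eqref{eq:c1} equals $I(V_1;V_2|V_0)-I(V_1;V_2|V_0,Z)$. So \eqref{eq:c1} says exactly that
\begin{equation}\label{eq:markov}
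I(V_1;V_2|V_0,Z)=0 .
\end{equation}
Next, put
\[
e=I(V_0;Z|U),\qquad c_i=I(V_i;Y_i|V_0)-I(V_i;Z|V_0)=H(V_i|V_0,Z)-H(V_i|V_0,Y_i).
\]
Given $V_0$, the variable $U$ is independent of all the others. Hence $I(V_0,V_i;Y_i|U)-I(V_0,V_i;Z|U)=I(V_0;Y_i|U)+c_i-e$, and \eqref{eq:c2} and \eqref{eq:region} together read
\begin{equation}\label{eq:rewritten}
R_i\le I(V_0;Y_i)+c_i,\qquad e+[R_i-R_j]^+\le I(V_0;Y_i|U)+c_i,\qquad i=1,2.
\end{equation}
This is \eqref{eq:super} for $V=V_0$ and $t=e$, except for the terms $c_i$. It remains to attach to $V_0$ something that is worth $c_i$ bits to receiver $i$ and nothing to the eavesdropper.

\begin{lemma}\label{lem:key}
Assume \eqref{eq:markov} and let $\delta>0$. Take $n$ i.i.d.\ copies of $(U,V_0,V_1,V_2,X,Y_1,Y_2,Z)$. For large $n$ there are functions $T_i$ of $V_i^n$, $i=1,2$, with
\[
I(T_i;Y_i^n|V_0^n)\ge n(c_i-\delta),\qquad I(T_1,T_2;Z^n|V_0^n)\le4n\delta .
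\]
\end{lemma}

\begin{IEEEproof}
Let $h_i=H(V_i|V_0,Z)$, and take $T_i$ from Lemma~\ref{lem:sw} with $G=V_i$ and $W=(V_0,Z)$. As $T_i$ is a function of $V_i^n$, we have $H(T_i|V_0^n,Z^n)=nh_i-H(V_i^n|T_i,V_0^n,Z^n)$. Therefore
\begin{equation}\label{eq:sandwich}
n(h_i-\delta)\le H(T_i|V_0^n,Z^n)\le H(T_i|V_0^n)\le n(h_i+\delta).
\end{equation}
At receiver $i$, this gives
\[
I(T_i;Y_i^n|V_0^n)\ge H(T_i|V_0^n)-H(V_i^n|V_0^n,Y_i^n)\ge n(c_i-\delta).
\]
By \eqref{eq:markov}, $T_1$ and $T_2$ are independent given $(V_0^n,Z^n)$. At the eavesdropper, \eqref{eq:sandwich} thus gives
\[
I(T_1,T_2;Z^n|V_0^n)\le\sum_{i=1}^2\big[H(T_i|V_0^n)-H(T_i|V_0^n,Z^n)\big]\le4n\delta ,
\]
as claimed.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Fix $\theta\in(0,1)$. Take $\delta>0$ so small that $\theta r\le[r-\delta]^+$ for each of the four left sides $r\ge0$ in \eqref{eq:rewritten}. With $n,T_1,T_2$ from Lemma~\ref{lem:key}, set
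\[
V=(V_0^n,T_1,T_2).
\]
Given $V_0^n$, the sequence $U^n$ is independent of $(T_1,T_2,X^n)$. Hence $U^n\to V\to X^n\to(Y_1^n,Y_2^n,Z^n)$ is a Markov chain, and $(U^n,V)$ is a valid pair of auxiliary variables for the $n$-fold channel. The chain rule and Lemma~\ref{lem:key} yield
\begin{align*}
I(V;Y_i^n)&\ge n\big(I(V_0;Y_i)+c_i-\delta\big),\\
I(V;Y_i^n|U^n)&\ge n\big(I(V_0;Y_i|U)+c_i-\delta\big),\\
ne\le I(V;Z^n|U^n)&\le n(e+4\delta).
\end{align*}
Mutual information is non-negative, so \eqref{eq:rewritten} and the choice of $\delta$ turn the first two lines into
\[
\theta nR_i\le I(V;Y_i^n),\qquad \theta n\big(e+[R_i-R_j]^+\big)\le I(V;Y_i^n|U^n).
\]
Apply Proposition~\ref{prop:super} to the $n$-fold channel, with rates $\theta nR_i$ and $t=\theta ne$. By blocking, $(\theta R_1,\theta R_2)$ is achievable on the original channel with leakage $(1-\theta)e+4\delta$. Let $\delta\to0$ and then $\theta\to1$. Closure completes the proof.
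\end{IEEEproof}

We add two observations.
\begin{itemize}
\item It is noted in \cite{CKS} that Marton's coding improves on superposition coding when the eavesdropper lies between the two receivers. That comparison concerns single-letter auxiliary variables, so it does not conflict with the proof above.
\item By \eqref{eq:markov}, constraint \eqref{eq:c1} can hold only with equality. The rate conditions in \cite{CKS,TOA} ask for a covering rate strictly above its left side and at most its right side, and so must be read with a vanishing slack. The proof above needs no strict inequality in any hypothesis.
\end{itemize}

\subsection{Capacity regions for a strong, a weak and a deterministic eavesdropper}

For completeness, we deduce \cite[Theorems 4, 6 and 8]{CKS}. The converse is the one given in \cite[Appendix E]{CKS} for the third case, which in fact serves for all three.

\begin{corollary}\label{cor:capacity}
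In each case below, the set of achievable pairs is the union over $p(x)$ of the non-negative pairs with $R_i\le\min\{I(X;Y_i),\ \Delta_i+R_j\}$ for $i=1,2$.
\begin{enumerate}
\item Both $Y_1$ and $Y_2$ are degraded versions of $Z$, and $\Delta_i=0$.
\item $Z$ is a degraded version of each of $Y_1,Y_2$, and $\Delta_i=I(X;Y_i)-I(X;Z)$.
\item $Z$ is a function of $X$, and $\Delta_i=I(X;Y_i|Z)$.
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
For achievability, take $V_0=V_1=V_2=X$ in Theorem~\ref{thm:main}, with $U=X$, $U$ constant and $U=Z$, respectively.

For the converse, note that \eqref{eq:def} depends only on the marginal channels. When bounding $R_i$ we may therefore take any degradation between $Y_i$ and $Z$ to be physical, so that $\Delta_i=I(X;Y_i|Z)$ in all cases. Consider a sequence of codes achieving $(R_1,R_2)$, and let $X$ be the input at a uniformly random time. By Fano's inequality, $NR_i\le I(M_i;Y_i^N|M_j)+o(N)$. As the channel is memoryless, this mutual information is at most $NI(X;Y_i)$, and also at most
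\[
I(M_i;Z^N|M_j)+I(X^N;Y_i^N|Z^N)\le I(M_i;Z^N)+H(M_j)+NI(X;Y_i|Z).
\]
Divide by $N$ and pass to a subsequence along which the law of $X$ converges.
\end{IEEEproof}

The linear deterministic model of \cite[Theorem 2]{CKS} falls under case 3. There a uniform input maximizes $H(Y_i)$ and $H(Y_i|Z)$ for both receivers at once.

\section{Conclusion}

We proved the general individual secrecy rate region of \cite{CKS} with one superposition code and one Slepian--Wolf index per receiver. The constraint that accompanies Marton's coding in this problem is a conditional independence, and it allows the two private auxiliary variables to be compressed separately and merged into the common one. We have not revisited the Gaussian results of \cite{CKS}, and the argument does not decide whether the region is optimal for general channels.

\appendices

\section{Proof of Lemma~\ref{lem:packing}}\label{app:packing}

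Let $I_1=I(V;Y|U)$ and $I_2=I(V;Y)$, and fix $\theta<\theta'<1$. For a candidate pair $(a,d)$ put
\[
\Lambda_1=\frac{p(Y^N|v^N(a,d))}{p(Y^N|u^N(a))},\qquad \Lambda_2=\frac{p(Y^N|v^N(a,d))}{p(Y^N)},
\]
where all laws are product laws and $0/0=0$. The pair {\em passes test $k$} if $\Lambda_k\ge2^{\theta'NI_k}$. In part 1 the decoder looks for the unique pair with the known $a$ that passes test 1. In part 2 it looks for the unique pair that passes both tests.

The transmitted pair passes test $k$ with probability tending to one. For $I_k>0$ this is the law of large numbers, and for $I_k=0$ we have $\Lambda_k=1$ almost surely.

For a wrong pair with the correct $a$, the codeword is independent of $Y^N$ given $u^N(a)$, so $\mathbb{E}\Lambda_1=1$. For a pair with a wrong $a$, it is independent of $Y^N$, so $\mathbb{E}\Lambda_2=1$. Call these pairs of kind 1 and kind 2; only kind 1 matters in part 1. There are at most $2^{\theta NI_k}-1$ pairs of kind $k$. By Markov's inequality, one of them passes test $k$ with probability at most $(2^{\theta NI_k}-1)2^{-\theta'NI_k}$. This is zero if $I_k=0$, and tends to zero otherwise.

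\section{Proof of Lemma~\ref{lem:sw}}\label{app:sw}

Let $h=H(G|W)$. Given $W^n$, list the sequences $g^n$ with $p(g^n|W^n)\ge2^{-n(h+\delta/2)}$. The list has at most $2^{n(h+\delta/2)}$ members, and it contains $G^n$ with probability tending to one by the law of large numbers. Give every sequence $g^n$ an independent uniform label from a set of size $\lfloor2^{n(h+\delta)}\rfloor$, and let $T$ be the label of $G^n$. Another member of the list has label $T$ with probability at most $2^{1-n\delta/2}$. Hence, for some fixed labelling, $G^n$ can be recovered from $(T,W^n)$ with error probability $o(1)$. Fano's inequality gives $H(G^n|T,W^n)=o(n)$, and $H(T)\le n(h+\delta)$ by the number of labels.

\end{document}
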